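# Irregular motivic nearby cycles and an integral λ-ring form of the vanishing cycles measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the motivic vanishing cycles measure of Lunts and Schnürer is multiplicative before $\mathbb L$ is inverted, over every field of characteristic zero, and that it commutes with symmetric powers. The second property was left open by Davison and Meinhardt. Both follow from a more general measure, defined on all varieties with exponentials over $k((t))$, which also contains the motivic nearby fibre. We prove a stationary phase formula for this measure.

## 1. Results

Throughout, $k$ is a field of characteristic zero, $F=k((t))$ and $\mathbb L=[\mathbb A^1]$.

### 1.1. Previous work

For $k$ algebraically closed, Lunts and Schnürer [LS] proved that $[V\colon X\to\mathbb A^1]\mapsto\sum_a\phi_{V,a}$, for $X$ smooth and $V$ proper, extends to a ring homomorphism
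$$(K_0(\mathrm{Var}_{\mathbb A^1}),\star)\to (K_0^{\hat\mu}(\mathrm{Var}_k)[\mathbb L^{-1}],*).$$
Their proof uses the Thom–Sebastiani theorem of Denef–Loeser and Looijenga, in the form given in [GLM]. The strongest related results I know are the following.

* Bilu [Bi] extended the measure to arbitrary fields of characteristic zero, to families, and to varieties with exponentials. The class $\mathbb L$ is still inverted.
* Nicaise and Payne [NP], using Hrushovski–Kazhdan [HK], showed that the nearby fibre is defined without inverting $\mathbb L$. Following Lê [Le], Fichou and Yin [FY] proved local Thom–Sebastiani formulas for polynomial germs without inverting $\mathbb L$.
* A statement on symmetric powers appears in a preprint version of [DM1]. In the later paper [DM2, §4], however, Davison and Meinhardt report that they could not show that motivic vanishing cycles commute with the λ-operations. I know of no subsequent proof.

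### 1.2. Notation

Bases $B$, varieties with a group action, and varieties whose symmetric powers we take are assumed quasi-projective. We regard $\hat\mu=\varprojlim\mu_n$ as a group scheme, and its actions factor through some $\mu_n$. For $\zeta=(\zeta_n)$ put $\zeta^{j/n}=\zeta_n^j$. A function $x$ has *weight* $\gamma\in\mathbb Q$ if $x(\zeta y)=\zeta^\gamma x(y)$.

Let $K(S)$ be the Grothendieck group of $S$-varieties. For a $\hat\mu$-variety $S$, let $K^{\hat\mu}(S)$ be the equivariant version. It has the usual *bundle relation* $[E]=[Y\times\mathbb A^d]$ for equivariant affine bundles $E\to Y$ of rank $d$. Actions on $B$ and on affine spaces are trivial unless specified. **Nothing is localized.**

For a $\mu_n$-variety $Y$ put
$$Y^\natural=(Y\times\mathbb G_m)/\mu_n,\qquad [\zeta y,u]=[y,\zeta u].$$
The group $\mathbb G_m$ acts on $u$. The variety $Y^\natural$ with its function $u^n$ does not depend on $n$. Let $Y^t$ be the fibre $u^n=t$, an $F$-form of $Y$.

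Symmetric power operations on a system of groups $A(B)$ are maps $\sigma^m\colon A(B)\to A(\mathrm{Sym}^mB)$ such that $\sigma_T=\sum\sigma^mT^m$ turns sums into products. Products here use the maps $\mathrm{Sym}^iB\times\mathrm{Sym}^jB\to\mathrm{Sym}^{i+j}B$. When $B$ is a point, this is a (pre-)λ-ring structure. On $K(B\times\mathbb A^1)$ we use
$$[X,V]\star[X',V']=[X\times X',V+V'],\qquad \sigma^m[X,V]=[\mathrm{Sym}^mX,V^{(m)}],$$
where $V^{(m)}(\sum x_i)=\sum V(x_i)$.

### 1.3. Vanishing cycles

Let $\mathcal V(B)=\bigoplus_aK^{\hat\mu}(B_{k(a)})\subset K^{\hat\mu}(B\times\mathbb A^1)$, where $a$ runs over the closed points of $\mathbb A^1$.

Suppose $Z\to B\times\mathbb A^1$ has finite image in $\mathbb A^1$ and a fibrewise $\mathbb G_m$-action. If $g$ is a homogeneous function on $Z$ of degree $n>0$, put
$$\langle Z,g\rangle=[g^{-1}(0)]-[g^{-1}(1)]\in\mathcal V(B),$$
with $\mu_n\subset\mathbb G_m$ acting. These classes generate $\mathcal V(B)$, since $\langle Y^\natural,u^n\rangle=-[Y]$. The convolution of [LS] and the operations of Davison–Meinhardt are
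$$[Y]\star[Y']=\langle Y^\natural\times Y'^\natural,u^n+u'^n\rangle,\qquad \sigma^m\langle Z,g\rangle=\langle\mathrm{Sym}^mZ,g^{(m)}\rangle,$$
where the structure maps to $\mathbb A^1$ are added. Section 6 shows in passing that these are well defined.

For $X$ smooth, we define $\phi_{V,a}$ over $k(a)$ by the formula of Denef–Loeser [DL], with the sign of [LS]:
$$\phi_{V,a}=[V^{-1}(a)]-\sum_{I\ne\emptyset}(1-\mathbb L)^{|I|-1}[\tilde E_I^\circ].\tag{1}$$
The $\tilde E_I^\circ$ are the usual cyclic covers of the strata of a log resolution of $V^{-1}(a)$. Components on which $V$ is constant contribute nothing to the sum.

**Theorem A.** *There are unique additive maps $\Phi_B\colon K(B\times\mathbb A^1)\to\mathcal V(B)$ such that $\Phi_B[X,V]=\sum_a\phi_{V,a}$ whenever $X$ is smooth over $k$ and proper over $B\times\mathbb A^1$. They commute with proper pushforward in $B$, and*
$$\Phi_{B\times B'}(\alpha\star\alpha')=\Phi_B(\alpha)\star\Phi_{B'}(\alpha'),\qquad \Phi_{\mathrm{Sym}^mB}(\sigma^m\alpha)=\sigma^m\Phi_B(\alpha).$$

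Taking $B$ to be a point and inverting $\mathbb L$ recovers [LS]. The lift is strictly finer, because $\Phi[X,0]=[X]$ and $\mathbb L$ is a zero divisor in $K(\operatorname{Spec}\mathbb C)$ [Bo]. Taking $V$ to be pulled back from $B$ gives the compatibility sought in [DM2].

### 1.4. Irregular nearby cycles

The Grothendieck group of varieties with exponentials $\mathcal E(S)$ is the quotient of $K(S\times\mathbb A^1)$ by the classes $[Z\times\mathbb A^1,z]$, where $z$ is the coordinate on $\mathbb A^1$.

Define a group $\mathcal I(B)$ with generators $[Y,q,h]$, where

* $Y$ is a $\hat\mu$-variety over $B$;
* $q=\sum_{j\in\mathbb Q_{>0}}q_jt^{-j}$ is a finite sum, each $q_j$ being a geometrically locally constant function on $Y$ of weight $-j$;
* $h$ is an invariant regular function on $Y$.

The relations are the scissor relation, the bundle relation (with $q,h$ pulled back from the base of the bundle), and $[Y\times\mathbb A^1,q,z]=0$. External products multiply the varieties and add the $q$'s and the $h$'s. Put $\sigma^m[Y,q,h]=[\mathrm{Sym}^mY,q^{(m)},h^{(m)}]$; this is shown to be well defined in §4.

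There is a map, compatible with external products,
$$\iota\colon\mathcal I(B)\to\mathcal E(B_F),\qquad [Y,q,h]\mapsto\Big[Y^t,\ h+\sum_j q_j(y)u^{-nj}\Big].$$
It respects the bundle relation by Hilbert's Theorem 90. Its values are the analogues of Levelt–Turrittin normal forms.

**Theorem B.** *There are additive maps $\Psi_B\colon\mathcal E(B_F)\to\mathcal I(B)$ such that:*

1. *$\Psi$ commutes with external products and proper pushforward;*
2. *$\Psi_B[X,0]=[\mathrm{Vol}_B(X),0,0]$, where $\mathrm{Vol}_B$ is the motivic nearby fibre of §2;*
3. *$\Psi_B\circ\iota=\mathrm{id}$;*
4. *$\Psi$ commutes with all $\sigma^m$.*

*In particular, $\mathcal I(k)$ is a λ-subring of $\mathcal E(F)$, and $\Psi$ is a λ-ring retraction onto it.*

Now let $M=[X,g,h]\in\mathcal E(B\times\mathbb A^1)$, with structure map $g$ to $\mathbb A^1$ and phase $h$. The germ at infinity of its Fourier transform is $\hat M=[X_F,h+g/t]$. Put
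$$M_a=[g^{-1}(a),0,h],\qquad \Psi_aM=\Psi(M|_{g=a+t}),\qquad \Psi_\infty M=\Psi(M|_{g=1/t}).$$
The first two are formed over $k(a)$. Let $N_a\colon\mathcal I(B_{k(a)})\to\mathcal I(B)$ be the pushforward, and let $e^{a/t}=[\mathrm{pt},a/t,0]$.

**Theorem C (stationary phase).** *With the explicit additive operators $\mathcal F_\pm$ of §5,*
$$\Psi_B(\hat M)=\sum_aN_a\Big(e^{a/t}\big(M_a+\mathcal F_+\Psi_aM\big)\Big)+\mathcal F_-\Psi_\infty M,$$
*and almost all terms vanish.*

No smoothness, properness or nondegeneracy is assumed. Theorem C is an analogue of Laumon's formula [La]; compare [Sa]. Adamski [Ad] proves a different motivic formula, for Cluckers–Loeser integrals with nondegenerate phase.

Section 2 is a relative version of constructions in [HK] and [NP]. The principle that translation-invariant pieces cancel against an additive character comes from [HK] and [CL]. Encoding monodromy by Gauss sums, as in §6, is an idea of Denef–Loeser, Kontsevich–Soibelman and Davison–Meinhardt.

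## 2. Relative volumes

### 2.1. Results used

We work in a saturated algebraically closed valued field $\mathrm{VF}\supset\bar F$. It has valuation $v$ with $v(t)=1$, valuation ring $\mathcal O$, maximal ideal $\mathfrak m$ and value group $\Gamma$. Put
$$\mathrm{RV}=\mathrm{VF}^\times/(1+\mathfrak m)\sqcup\{0\},$$
with quotient map $\mathrm{rv}$. The residue field is contained in $\mathrm{RV}$.

Definability is over a valued subfield $E$, possibly trivially valued. By default $E=F$, and statements about definable sets can then be checked on $\bar F$-points.

An *RV-set* is a definable subset of some $\mathrm{RV}^m$. A *VF-set* is a definable subset of some $\mathrm{VF}^n\times\mathrm{RV}^m$ that is finite-to-one over $\mathrm{VF}^n$. Varieties give VF-sets by cutting them into affine pieces. For an RV-set $W$ and a finite-to-one definable map $p\colon W\to\mathrm{RV}^n$, put
$$L(W,p)=\{(x,w)\in\mathrm{VF}^n\times W:\mathrm{rv}(x)=p(w)\}.$$

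We use quantifier elimination and two theorems of Hrushovski and Kazhdan.

**(QE)** Membership in a definable subset of $\mathrm{VF}^n\times\mathrm{RV}^m$ depends on $x\in\mathrm{VF}^n$ only through finitely many $\mathrm{rv}(P_i(x))$ with $P_i\in E[x]$. A definable subset of $(\mathrm{RV}^\times)^m$ is a Boolean combination of two kinds of conditions on monomials $c\xi^\alpha$, $c\in\mathrm{rv}(E)$: inequalities between their valuations, and "these monomials have equal valuation and sum to zero". The type of a field element $b$ over $E$ is determined by the valued field $E(b)$.

**(HK1)** [HK, Prop. 4.5] Given a VF-set $X$ and a definable map $\beta\colon X\to\mathrm{RV}^l$, there is a definable bijection $X\cong L(W,p)$ under which $\beta$ factors through $W$. We call this a *presentation*.

**(HK2)** [HK, Thm. 8.8, with the grading forgotten] Let $E\supset F$. If $L(W,p)\cong L(W',p')$, then $[W]-[W']$ lies in the ideal generated by $[\{\xi\ne0:v(\xi)>0\}]$ in the Grothendieck ring of RV-sets.

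### 2.2. Integration over RV

Let $\chi'$ be the additive invariant of semilinear subsets of $\mathbb Q^N$ that equals $1$ on nonempty closed polyhedra [NP, §2.2]. It satisfies Fubini's theorem for linear maps, since images and fibres of closed polyhedra are closed polyhedra. It is $0$ on an open half-line and $(-1)^d$ on an open $d$-simplex.

A $\hat\mu$-variety $S$ defines an RV-set $S^{\rm rv}$. If $S\subset\mathbb A^m$ has coordinates of weights $\gamma_i$, its $\bar F$-points are the tuples $(\mathrm{rv}(y_it^{\gamma_i}))_i$ with $y\in S(\bar k)$. In general, cut $S$ into invariant affine pieces. Equivariant morphisms induce definable maps.

Let $W$ be an RV-set over $S^{\rm rv}$. Pass to the graph of the structure map and partition according to which coordinates vanish. Then $W\subset(\mathrm{RV}^\times)^N$, and the structure map is a coordinate projection. For $\gamma\in\mathbb Q^N$, the *slice*
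$$W_\gamma=\{y\in\mathbb G_m^N:\mathrm{rv}(yt^\gamma)\in W\}$$
is constructible over $k$ and stable under the $\hat\mu$-action with weights $\gamma$.

Call an RV-set *negligible* if it has the form $\{(w,\xi)\in U\times\mathrm{RV}^\times:v(\xi)>\ell(w)\}$ with $\ell\colon U\to\Gamma$ definable. Any structure map is required to factor through $U$.

**Lemma 2.1.**

(a) *$W$ is a finite disjoint union of sets isomorphic over $S^{\rm rv}$ to cells $Y^{\rm rv}\times v^{-1}(\Delta)$, with $Y\to S$ equivariant and $\Delta\subset\mathbb Q^d$ an open polyhedron.*

(b) *The class $\int_SW:=\int[W_\gamma]\,d\chi'(\gamma)\in K^{\hat\mu}(S)$ is well defined and invariant under definable bijections over $S^{\rm rv}$. On a cell it equals $\chi'(\Delta)(\mathbb L-1)^d[Y]$. It vanishes on negligible sets.*

*Proof.* Take a formula for $W$ as in (QE). Cut $\mathbb Q^N$ into relatively open polyhedra by the hyperplanes on which two of its monomials have equal valuation. On each polyhedron, $W_\gamma$ is a fixed subset of $\mathbb G_m^N$. It is stable under the subtorus whose cocharacters are parallel to the polyhedron. If it is nonempty, the coordinates defining the map to $S$ have constant valuation, so they are invariant under this subtorus.

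A monomial change of coordinates splits off the subtorus, which proves (a). It also gives $W_\gamma\cong Y\times\mathbb G_m^d$, where $Y$ and its action are independent of $\gamma$, and $\hat\mu$ acts on $\mathbb G_m^d$ through characters. The bundle relation gives $[W_\gamma]=(\mathbb L-1)^d[Y]$, so the integrand is piecewise constant.

For invariance, passing to the graph reduces us to a bijective coordinate projection $W'\to W$. Fix $\gamma$. By injectivity, each polyhedron for $W'$ contains at most one point $(\gamma,\gamma')$ with nonempty slice. Thus $\bigsqcup_{\gamma'}W'_{\gamma,\gamma'}\to W_\gamma$ is a bijective equivariant morphism of constructible sets. In characteristic zero it is a piecewise isomorphism, and Fubini's theorem gives invariance.

The same argument, applied to $\{v(\xi)=\ell(w)\}$, shows that $\ell$ takes finitely many values on each slice of $U$. For a negligible set, integrating first over $v(\xi)$ therefore gives zero. ∎

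The integral is additive. It commutes with external products, pushforward in $S$, and restriction to invariant subvarieties of $S$. Hence it also commutes with fibre products.

### 2.3. A fibrewise criterion

For $E\supset F$, let $\mathsf K_E$ be the Grothendieck ring of RV-sets over $E$, modulo the ideal spanned by negligible sets. By (HK1) and (HK2), the rule $\mathrm{vol}_E L(W,p)=[W]\in\mathsf K_E$ defines an additive and multiplicative invariant of VF-sets. It equals $1$ on *boxes*, by which we mean products of rv-classes and discs $\{v>\gamma\}$.

**Lemma 2.2.** *For every finite tuple $\tau$ in $\mathrm{RV}$ there is a henselian field $E_\tau\supset F$ such that $\tau$ lies in $\mathrm{rv}(E_\tau)$ and every element of $\mathrm{rv}(E_\tau)$ is definable over $(F,\tau)$.*

*Proof.* We adjoin one nonzero coordinate $\xi$ at a time to a henselian field $E$. If no positive multiple of $v(\xi)$ lies in $v(E^\times)$, adjoin any lift of $\xi$.

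Otherwise take $n\geq1$ minimal with $nv(\xi)=v(c)$ for some $c\in E$, and put $b=\xi^n/\mathrm{rv}(c)$. Adjoin a lift $\tilde b$ of $b$. Choose it arbitrarily if $b$ is transcendental over the residue field of $E$, and as a root of a lift of the minimal polynomial otherwise. This adjoins $b$ to the residue field and leaves the value group unchanged. Then adjoin the $n$-th root of $c\tilde b$ with leading term $\xi$. This extension is totally ramified.

In both cases the new elements of $\mathrm{RV}$ are generated by $\mathrm{rv}(E)$ and $\xi$. Finally, henselize. ∎

**Proposition 2.3.** *Let $X$ be a VF-set over $S^{\rm rv}$. The class $\mathrm{Vol}_S(X)=\int_SW$ is independent of the presentation $X\cong L(W,p)$.*

*If $X\to T$ is a definable map to an RV-set over $S^{\rm rv}$, and $\mathrm{vol}_{E_\tau}(X_\tau)=1$ for all $\tau\in T$, then $\mathrm{Vol}_S(X)=\int_ST$.*

*Proof.* Let $W_1,W_2$ be RV-sets over $T$ whose fibres have equal classes in $\mathsf K_{E_\tau}$ for every $\tau$. Then there is an $E_\tau$-definable bijection
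$$W_{1,\tau}\sqcup N_1\sqcup U\cong W_{2,\tau}\sqcup N_2\sqcup U$$
with $N_1,N_2$ negligible. By (QE) and Lemma 2.2, these data are definable over $(F,\tau)$. The same formulas work on an $F$-definable subset of $T$ containing $\tau$. By compactness, finitely many such subsets cover $T$. Make them disjoint and apply Lemma 2.1(b) to the total spaces. This gives $\int_SW_1=\int_SW_2$.

For the first assertion, take $T=S^{\rm rv}$ and two presentations. For the second, take $W_1$ from a presentation of $X\to T$, and take $W_2=T$. ∎

For an $F$-variety $\pi\colon X\to B_F$, put $X^\circ=\pi^{-1}(B(\mathcal O))$. It maps to $B^{\rm rv}$ by reduction. We write $\mathrm{Vol}_B(X)$ for $\mathrm{Vol}_B(X^\circ)$.

The next two computations are essentially in [NP] when $k$ contains all roots of unity.

**Lemma 2.4.**

(a) *Let $Y$ be a smooth $\hat\mu$-variety, and put $Y^t(\mathcal O)=\{[y,t^{1/n}]:y\in Y(\mathcal O)\}$. Then $\mathrm{Vol}_Y(Y^t(\mathcal O))=[Y]$. Moreover, $\mathrm{Vol}_B(Y^t)=[Y]$ for every $\hat\mu$-variety $Y$ over $B$.*

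(b) *If $X$ is smooth and $(\pi,V)\colon X\to B\times\mathbb A^1$ is proper, then*
$$\mathrm{Vol}_B(X|_{V=t})=\sum_{I\neq\emptyset}(1-\mathbb L)^{|I|-1}[\tilde E_I^\circ].$$

*Proof.* (a) Near any point, $Y$ has homogeneous étale coordinates $x_i$, of weights $\gamma_i$ say. The functions $x_it^{\gamma_i}$ on $Y^t$ are defined over $F$. By Hensel's lemma, they identify the fibres of $Y^t(\mathcal O)\to Y^{\rm rv}$ with boxes. Apply Proposition 2.3.

For the last statement, equivariant compactification, equivariant resolution and induction on dimension reduce us to a smooth $Y$ that is proper over $B$. In that case $(Y^t)^\circ=Y^t(\mathcal O)$.

(b) Discard the components on which $V$ is constant, and let $\tilde X$ be the log resolution. By properness, the set to be measured is $\{x\in\tilde X(\mathcal O):V(x)=t\}$. Cut $E_I^\circ$ into pieces $D$, each lying in a chart with étale coordinates in which $V=e\prod_{i\in I}x_i^{m_i}$ for a unit $e$. The points reducing into $D$ map onto
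$$\Big\{(y,\xi)\in D^{\rm rv}\times(\mathrm{RV}^\times)^I:\ v(\xi_i)>0,\ e(y)\prod\xi_i^{m_i}=\mathrm{rv}(t)\Big\}.$$
By Hensel's lemma, dropping one coordinate $x_i$ with $i\in I$ identifies each fibre with a box. The valuations range over an open simplex of dimension $|I|-1$.

Put $m_I=\gcd(m_i)$ and $z=\prod\xi_i^{m_i/m_I}$. Each slice is $\{ez^{m_I}=1\}\times\mathbb G_m^{|I|-1}$, with $z$ of weight $1/m_I$. The first factor is by definition $\tilde E_I^\circ|_D$. ∎

## 3. Construction of Ψ

A *triple over $B$* is a VF-set $X$ with a definable map $\beta\colon X\to B^{\rm rv}$ and a definable *phase* $f\colon X\to\mathrm{VF}$. It is *null* if there is a definable family of bijections $\tau_a\colon X\to X$, for $a\in\mathcal O$, such that
$$\beta\circ\tau_a=\beta,\qquad f(\tau_ax)\equiv f(x)+a\pmod{\mathfrak m}.$$
The product of a null triple with any triple is null.

**Lemma 3.1.** *Let $X$ be a VF-set over any $E$, with definable maps $f\colon X\to\mathrm{VF}$ and $\beta\colon X\to\mathrm{RV}^l$. There are a finite definable set $C\subset\bar E$ and a definable family of $\beta$-preserving bijections*
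$$\theta_{b,b'}\colon f^{-1}(b)\to f^{-1}(b'),$$
*defined whenever $\mathrm{rv}(b-c)=\mathrm{rv}(b'-c)$ for all $c\in C$. If $E$ is trivially valued, then $C\subset\mathcal O$.*

*Proof.* Apply (HK1) to $f^{-1}(b)$ over $E(b)$. By compactness, the presentations $f^{-1}(b)\cong L(W_b,p_b)$ and the maps $\beta_b$ on $W_b$ can be chosen uniformly definable in $b$. By (QE), the data $(W_b,p_b,\beta_b)$ depend only on finitely many $\mathrm{rv}(P_i(b))$ with $0\neq P_i\in E[x]$. Let $C$ be the set of roots of the $P_i$. For $b,b'$ as in the statement, the two fibres are then presented by the same set. ∎

Let $\mathcal P=\bigoplus_{j>0}\bar k\,t^{-j}$ be the space of polar parts, so that $\bar F=\mathcal P\oplus(\mathcal O\cap\bar F)$. A finite $\mathrm{Gal}(\bar F/F)$-stable subset $Q\subset\mathcal P$ is a finite $\hat\mu$-variety, and it is definably identified with $Q^{\rm rv}$.

On $X^Q=f^{-1}(Q+\mathcal O)$, let $q$ be the polar part of $f$ and let $h$ be the residue of $f-q$. Using the map $(\beta,q,h)$, define $\Psi^Q(X)$ as the image of $\mathrm{Vol}_{B\times Q\times\mathbb A^1}(X^Q)$ in $\mathcal I(B)$.

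**Lemma 3.2.** *If $X$ is null, then $\Psi^Q(X)=0$ for every $Q$.*

*Proof.* Put $X_0=\{x\in X^Q:h(x)=0\}$. The map $(x,a)\mapsto(\tau_ax,a)$ is a bijection
$$X_0\times\mathcal O\to\{(x,a)\in X^Q\times\mathcal O:h(x)=\mathrm{res}(a)\}$$
over $B\times Q\times\mathbb A^1$. Since $\mathrm{Vol}_{\mathbb A^1}(\mathcal O)=[\mathrm{id}]$, the target has the same volume as $X^Q$. The volume of the source is a combination of classes $[Y\times\mathbb A^1,q,z]$, and these vanish in $\mathcal I(B)$. ∎

For an arbitrary triple, take $C$ from Lemma 3.1 and let $Q$ contain the polar parts of $C$. The maps $\theta_{b,b+a}$ show that $X\setminus X^Q$ is null. By Lemma 3.2, the class $\Psi^Q(X)$ is independent of $Q$ once $Q$ is large. Call it $\Psi(X)$.

**Proposition 3.3.** *The invariant $\Psi$ of triples is additive, vanishes on null triples, and depends only on $f$ modulo $\mathfrak m$. It commutes with pushforward in $B$ and with external products.*

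*Proof.* Only the last assertion needs an argument. For large $Q$ and $Q'$, the complement of $X^Q\times X'^{Q'}$ in $X\times X'$ is a disjoint union of two null triples. On $X^Q\times X'^{Q'}$, the phase has polar part $q+q'$ and residue $h+h'$. Now use multiplicativity of $\mathrm{Vol}$. ∎

**Proof of Theorem B(1)–(3).** Put $\Psi_B[X,f]=\Psi(X^\circ,f)$. This is well defined because $(Z\times\mathbb A^1,z)$ gives a null triple. Part (1) follows from Proposition 3.3 and the valuative criterion of properness. Part (2) holds by definition.

For (3), consider a generator $[Y,q,h]$, with $q$ taking values in $Q$. As in Lemma 2.4, we may assume that $Y$ is smooth and that $Y\to B\times Q\times\mathbb A^1$ is proper. The part of $(Y^t)^\circ$ where $h\in\mathcal O$ is then $Y^t(\mathcal O)$. By Lemma 2.4(a), it contributes $[Y,q,h]$. Let $X''$ be the part where $h\notin\mathcal O$.

Apply Lemma 3.1 over the trivially valued field $k$ to the function $h$ on the part of $Y^\natural$ lying over $B(\mathcal O)$. Let $\beta$ record the reduction in $B$, the class $\mathrm{rv}(u^n)$, and all $\mathrm{rv}(q_j(y)u^{-nj})$. We obtain $\beta$-preserving bijections that translate $h$ by $a\in\mathcal O$ on the locus
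$$\mathrm{rv}(u^n)=\mathrm{rv}(t),\qquad h\notin\mathcal O.$$
The $\mathbb G_m$-action identifies this locus with $(1+\mathfrak m)\times X''$, and $\beta$ determines the value of $q$ on the second factor. So this product, with phase $q+h$, is null. Since $\Psi(1+\mathfrak m,0)=1$, we get $\Psi(X'')=0$. ∎

## 4. Symmetric powers

The operations $\sigma^m$ descend to $\mathcal E$. Indeed, for $m\geq1$, diagonal translation by $a/m$ identifies $(\mathrm{Sym}^m(Z\times\mathbb A^1),z^{(m)})$ with a pair $(Z'\times\mathbb A^1,z)$.

Twisting commutes with symmetric powers. By Theorem B(3), the map $\Psi\circ\sigma^m\circ\iota$ therefore sends $[Y,q,h]$ to $[\mathrm{Sym}^mY,q^{(m)},h^{(m)}]$. Together with Theorem B(1), this shows that the operations on $\mathcal I$ are well defined.

We also need symmetric powers of definable sets. Over $E\supset F$, a finite definable subset of $\mathrm{RV}^N$ has a definable lift to $\mathrm{VF}^N$: choose algebraic lifts and average their conjugates within each rv-class. By compactness, every VF-set $X$ is isomorphic to a subset of some $\mathrm{VF}^N$. So $\mathrm{Sym}^mX$ is a VF-set.

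For $W\subset(\mathrm{RV}^\times)^N$, we make $\mathrm{Sym}^mW$ an RV-set as follows. Split a multiset into blocks of equal valuation. Order the valuations lexicographically as $\gamma_1<\dots<\gamma_j$, and let $m_1,\dots,m_j$ be the block sizes. Code the $i$-th block $\{\xi_l\}$ by its coordinatewise product and its power sums $\sum_l\xi_l^\alpha$ for $|\alpha|\le m_i$. These sums make sense because their terms have equal valuation. The product determines $\gamma_i$, and the power sums generate the multisymmetric functions. Hence the slices belonging to these data together form
$$\prod_i\mathrm{Sym}^{m_i}(W_{\gamma_i}).\tag{2}$$

**Lemma 4.1.** *Let $p\colon W\to(\mathrm{RV}^\times)^e$ be definable and finite-to-one. The fibre of $\mathrm{Sym}^mL(W,p)\to\mathrm{Sym}^mW$ over any $\tau$ has $\mathrm{vol}_{E_\tau}=1$.*

*Proof.* Put $E=E_\tau$. Lift the support of $\tau$ definably. As $E$ is henselian, the lift is a finite $E$-variety $A$, and $\tau$ becomes an $E$-point of $\mathrm{Sym}^mA$. Also choose definable centres $c(w)\in\mathrm{rv}^{-1}(p(w))$ for $w$ in the support. The maps $x\mapsto x/c(w)-1$ identify these boxes with $\mathfrak m^e$.

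Let $C$ be the fibre of $\mathrm{Sym}^m(A\times\mathbb A^e)\to\mathrm{Sym}^mA$ over $\tau$. Our set is the subset $C^+\subset C$ where all the $\mathbb A^e$-coordinates lie in $\mathfrak m$.

Scaling $\mathbb A^e$ gives a $\mathbb G_m$-action on $C$ with a single fixed point, which lies in $C^+$. Its complement can be stratified into pieces $Z\times\mathbb G_m$, with the action given by a positive power on the second factor. To see this, take a homogeneous rational function of least positive degree on an irreducible component, let $Z$ be its level set $1$ in a suitable invariant open subset, and use Noetherian induction.

On such a piece, $C^+$ is $\{(z,\lambda):v(\lambda)>\ell(z)\}$ for a definable $\ell\colon Z\to\Gamma$. By (QE) and (HK1), $Z$ has a presentation through which $\ell$ factors. The piece is then presented by a negligible set. Only the fixed point contributes. ∎

**Proof of Theorem B(4).** For a triple $X$, put $\mathcal Z(X)=\sum_m\Psi(\mathrm{Sym}^mX)T^m$. We show that $\mathcal Z(X)=\sigma_T\Psi(X)$.

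Both sides turn disjoint unions into products. If $X$ is null, then $\mathrm{Sym}^mX$ is null for $m\ge1$, by applying $\tau_{a/m}$ diagonally. In that case both sides equal $1$.

So we may assume that $X=L(W,p)$ with $W$ a cell, that $\beta,q,h$ factor through $W$, and that $p$ has no zero coordinates. Let $\Delta=v(W)$. The slices $W_\gamma$ for $\gamma\in\Delta$ all have the same class $\omega\in\mathcal I(B)$, and $\Psi(X)=\chi'(\Delta)\omega$.

By Lemma 4.1 and Proposition 2.3, $\Psi(\mathrm{Sym}^mX)$ is computed by integrating over $\mathrm{Sym}^mW$. The variety (2) has class $\prod_i\sigma^{m_i}\omega$.

By Fubini's theorem, the set of $j$-tuples of distinct points of $\Delta$ has $\chi'$ equal to $j!\binom{\chi'(\Delta)}j$. It is the disjoint union of $j!$ permuted copies of the set of increasing tuples. Therefore
$$\mathcal Z(X)=\sum_j\binom{\chi'(\Delta)}j(\sigma_T\omega-1)^j=(\sigma_T\omega)^{\chi'(\Delta)}=\sigma_T\Psi(X).$$

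Finally, for a variety $X$ over $B_F$ we have $(\mathrm{Sym}^mX)^\circ=\mathrm{Sym}^m(X^\circ)$, because $B^m\to\mathrm{Sym}^mB$ is finite. Thus $\Psi\sigma_T$ and $\sigma_T\Psi$ agree on generators. Both turn sums into products, so they are equal. ∎

## 5. Stationary phase

### 5.1. The local Fourier transforms

Let $\epsilon=\pm1$. Consider a generator $[Y,q,h]$ with action through $\mu_n$. After partitioning $Y$, assume that $q$ has constant pole order $r$, where $r=0$ means $q=0$.

**(i)** If $\epsilon=1$ and $r=0$, put $\mathcal F_+[Y,0,h]=[Y^\natural,0,h+u^n]$, where $\zeta[y,u]=[y,\zeta^{1/n}u]$.

**(ii)** If $\epsilon=-1$ and $r\le1$, put $\mathcal F_-[Y,q,h]=0$.

**(iii)** In the remaining cases, $r>0$ and $\rho:=r+\epsilon>0$. Put
$$Y^\dagger=\{[y,u]\in Y^\natural:u^{n\rho}=\epsilon r\,q_r(y)\},\qquad \zeta[y,u]=[y,\zeta^{1/(n\rho)}u].$$
For $[y,u]\in Y^\dagger(\bar k)$, Hensel's lemma shows that
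$$\varphi_y(U)=\sum_jq_j(y)U^{-nj}+U^{n\epsilon}/t\tag{3}$$
has a unique critical point with leading term $ut^{1/(n\rho)}$. Let $q^\dagger$ be the polar part of the critical value, and let $b$ be its constant term. By uniqueness, these are locally constant, equivariant and defined over $k$. Put
$$\mathcal F_\epsilon[Y,q,h]=\big[Y^\dagger\times\mathbb A^1,\ q^\dagger,\ h+b+\tfrac12\epsilon\rho\,u^{n\epsilon}z^2\big],$$
where $z$ has weight $r/(2\rho)$.

These constructions do not depend on $n$. They preserve decompositions, affine bundles, and factors $\mathbb A^1$ on which the phase is linear. So they define additive, $\mathbb L$-linear operators on $\mathcal I(B)$.

### 5.2. The local formula

**Proposition 5.1.** *Let $(Z,\beta,h)$ be a triple definable over $k$, and let $s\colon Z\to\mathfrak m\setminus\{0\}$ be $k$-definable. Put $Z_t=s^{-1}(t)$. Then*
$$\Psi(Z,h+s^\epsilon/t)=\mathcal F_\epsilon\Psi(Z_t,h).$$

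*Proof.* **Reduction to a cell.** Apply Lemma 3.1, (HK1) and Lemma 2.1 over $k(t)$. This is possible because $\mathrm{rv}(k(t))=\mathrm{rv}(F)$, and finite Galois-stable sets of polar parts are $k(t)$-definable.

This decomposes $Z_t$ into a null piece and pieces $L(Y^{\rm rv}\times v^{-1}(\Delta),p)$. On each of the latter, $\beta$ and $h$ modulo $\mathfrak m$ come from a generator $[Y,q,h_0]$. We may assume that $q$ has constant pole order $r$, and that $Y\subset\mathbb G_m^N$ with weights $\gamma_i\in\frac1n\mathbb Z$. Such a piece contributes $\kappa[Y,q,h_0]$ to $\Psi(Z_t,h)$, where $\kappa=\chi'(\Delta)(\mathbb L-1)^d$.

All elements of $\mathfrak m\setminus\{0\}$ have the same type over $k$. Replacing $t$ by $s$ in the defining formulas therefore decomposes all of $Z$. The null piece gives a null triple for the new phase, because its bijections preserve $s$. Each other piece becomes the set $Z'$ of tuples $(s,w,\eta,x)$ such that
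$$s=U^n\in\mathfrak m\setminus\{0\},\qquad w=(\mathrm{rv}(y_iU^{n\gamma_i}))_i,\qquad v(\eta)\in v(s)\Delta,\qquad \mathrm{rv}(x)=p_{\mathrm{rv}(s)}(w,\eta).$$
Here we describe $\bar F$-points, so $y\in Y(\bar k)$, and the pair $(y,U)$ is determined up to $\mu_n$. Modulo $\mathfrak m$, the phase is $h_0(y)+\varphi_y(U)$, with $\varphi_y$ given by (3). We must show that $\Psi(Z')=\kappa\,\mathcal F_\epsilon[Y,q,h_0]$.

**A criterion for nullity.** Fixing $\mathrm{rv}(s),w,\eta,x$ cuts $Z'$ into discs $s=s_0(1+z)$, $z\in\mathfrak m$. On each disc, $\beta$ and $h_0$ are constant. Expand $\varphi_y=\sum b_iz^i$, and suppose that
$$|b_1|>1\quad\text{and}\quad|b_i|\le|b_1|\ \text{ for all }i\ge1.\tag{4}$$
By Hensel's lemma, $\varphi_y$ then maps the disc bijectively onto $b_0+b_1\mathfrak m$. This set is stable under translation by $\mathcal O$. Solving $\varphi_y(\tau_az)=\varphi_y(z)+a$ within each disc shows that any definable family of disjoint discs satisfying (4) has null union.

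Write $\delta=v(s)$ and $\mathrm{rv}(U)=\mathrm{rv}(ut^{\delta/n})$. For fixed $\delta$, the pairs $(\mathrm{rv}(s),w)$ form the slice $Y^\natural$, with $u$ of weight $\delta/n$.

**Case (i).** Here $\varphi_y=s/t$. The discs with $\delta<1$ satisfy (4).

For $\delta>1$, the phase is $h_0$ modulo $\mathfrak m$. The slices of the set of tuples $(\mathrm{rv}(s),w,\eta)$ are all $Y^\natural\times\mathbb G_m^d$. They are stable under the subtorus parallel to the set of valuations, so their class is constant, as in Lemma 2.1. The set of valuations has $\chi'$ equal to $\chi'((1,\infty))\chi'(\Delta)=0$. So this region contributes nothing.

For $\delta=1$, the phase is $h_0+u^n$ modulo $\mathfrak m$. The contribution is $\kappa[Y^\natural,0,h_0+u^n]$, as required.

**Case (ii).** The term $1/(st)$ strictly dominates every other term of (3). Every disc satisfies (4), so $\Psi(Z')=0$.

**Case (iii).** At the centre of a disc, put $A=q_r(y)U^{-nr}$, $A'=U^{n\epsilon}/t$ and $\Lambda=\max(|A|,|A'|)>1$. Then
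$$|b_i|\le\Lambda\ \text{ for all } i,\qquad |b_1-(\epsilon A'-rA)|<\Lambda.$$
So (4) holds unless $\mathrm{rv}(rA)=\mathrm{rv}(\epsilon A')$. This exception occurs exactly when $\delta=1/\rho$ and $[y,u]\in Y^\dagger$.

On each exceptional disc, take the unique critical point as centre. This is a definable choice. Now $b_1=0$ and
$$\mathrm{rv}(2b_2)=\mathrm{rv}\big(r(r+1)A+\epsilon(\epsilon-1)A'\big)=\mathrm{rv}(\epsilon\rho A').$$
In particular, $|b_2|=\Lambda$ and $v(b_2)=-r/\rho$.

Consider a subdisc $z=z_0(1+z')$ with $0<v(z_0)<r/(2\rho)$. The coefficient of $z'$ has absolute value $|b_2z_0^2|>1$, and it bounds the higher coefficients. So these subdiscs satisfy (4).

It remains to treat $v(z)\ge r/(2\rho)$. Let $\bar z$ be the residue of $zt^{-r/(2\rho)}$. Modulo $\mathfrak m$, the phase is
$$q^\dagger+h_0+b+\tfrac12\epsilon\rho\,u^{n\epsilon}\bar z^2.$$
This part of $Z'$ maps onto $(Y^\dagger\times\mathbb A^1)^{\rm rv}\times v^{-1}(\rho^{-1}\Delta)$, with $\bar z$ of weight $r/(2\rho)$. The fibres are boxes in the variables $(x,z)$. Proposition 2.3 gives the contribution $\kappa\,\mathcal F_\epsilon[Y,q,h_0]$. ∎

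### 5.3. Proof of Theorem C

The set $X_F^\circ$ and its map $\beta$ to $B^{\rm rv}$ are definable over $k$. We first show that, for every sufficiently large finite Galois-stable set $C\subset\bar k$, the locus
$$g\in\mathcal O\setminus(C+\mathfrak m)$$
is null for the phase $h+g/t$.

On the part where $h\in\mathcal O$, apply Lemma 3.1 over $k$ to the function $g$ and the map $(\beta,\mathrm{res}\,h)$. The bijections $\theta_{b,b+ta}$ prove nullity.

For the part where $h\notin\mathcal O$, take $b\in\mathcal O$ with residue transcendental over $k$. The field $k(b)$ is trivially valued. Lemma 3.1, applied to $h$ on $g^{-1}(b)$, gives $\beta$-preserving bijections of $\{g=b,\ h\notin\mathcal O\}$ that translate $h$ by $a\in\mathcal O$. The type of $b$ over $k$ is given by the conditions $v(P(b))=0$ for $0\ne P\in k[x]$. By compactness, the same formula works for all $b\in\mathcal O\setminus(C+\mathfrak m)$ once $C$ is large. This proves the claim.

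The remaining loci are as follows, where $a\in C$ and $s\in\mathfrak m\setminus\{0\}$.

* The locus $g=a$ contributes $e^{a/t}M_a$, by Theorem B(3).
* The locus $g=a+s$ contributes $e^{a/t}\mathcal F_+\Psi_aM$, by Proposition 5.1.
* The locus $g=1/s$ contributes $\mathcal F_-\Psi_\infty M$, by Proposition 5.1.

The first two are computed over $k(a)$. Conjugating the presentations and the null families shows that the Galois orbit of $a$ contributes the image of these classes under $N_a$.

This proves the formula with the sum restricted to $C$. Since $C$ can be enlarged by any single orbit, all other terms vanish. ∎

**Example.** For the Kloosterman family, take $X=\mathbb G_m$, $g=x$ and $h=1/x$. Only $a=0$ contributes, and
$$\Psi[\mathbb G_m,\ 1/x+x/t]=\big[\{u^2=1\}\times\mathbb A^1,\ 2ut^{-1/2},\ uz^2\big],$$
with $u$ and $z$ of weights $1/2$ and $1/4$.

## 6. Proof of Theorem A

Define $G\colon\mathcal V(B)\to\mathcal I(B)$ by
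$$G[Y]=-[Y^\natural,a/t,u^n].$$
Here $a$ is the structure map of $Y$ to $\mathbb A^1$, and $u$ has weight $1/n$.

**Lemma 6.1.** *The map $G$ is injective, and $G\langle Z,g\rangle=[Z,a/t,g]$, where $\hat\mu$ acts on $Z$ through $\mu_n\subset\mathbb G_m$.*

*Proof.* The map $[y,u]\mapsto uy$ identifies $g^{-1}(1)^\natural$ with $\{g\ne0\}$. The map $[y,u]\mapsto(uy,u^n)$ identifies $g^{-1}(0)^\natural$ with $g^{-1}(0)\times\mathbb G_m$. Since $[\mathbb G_m,0,z]=-1$, the formula follows.

The group $\mathcal I(B)$ is a direct sum indexed by Galois orbits of polar parts, because its relations respect this decomposition. To prove injectivity, we may therefore treat one $a$ at a time, pass to $k(a)$, and assume $a=0$. On the summand $q=0$, define
$$R[Z,0,h]=[h^{-1}(0)]-\mathrm{Vol}_B(Z|_{h=t})\in K^{\hat\mu}(B),$$
where the action on $Z$ is first forgotten. This respects the scissor and bundle relations. By Lemma 2.4(a), it kills $[Z\times\mathbb A^1,0,z]$, and $RG[Y]=\mathrm{Vol}_B(Y^t)=[Y]$. ∎

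By Lemma 6.1, $G$ carries the formulas of §1.3 for $\star$ and $\sigma^m$ to the external product and the symmetric powers of $\mathcal I$. So the image of $G$ is stable under these operations, the formulas are well defined on $\mathcal V$, and $G$ commutes with them.

Now define
$$\Phi_B[X,V]=\sum_a\Big([V^{-1}(a)]-\mathrm{Vol}_{B_{k(a)}}(X|_{V=a+t})\Big).\tag{5}$$
Apply Theorem C with $g=V$ and $h=0$. The term at infinity vanishes by case (ii). By case (i) and Lemma 6.1, the term at $a$ is the image under $G$ of the term at $a$ in (5). Since $G$ is injective, the sum (5) is finite, and
$$G\,\Phi_B[X,V]=\Psi_B[X_F,V/t].$$

The map $[X,V]\mapsto[X_F,V/t]$ commutes with external products, symmetric powers and pushforward. Theorem B and the injectivity of $G$ now give all the compatibilities in Theorem A.

If $X$ is smooth and $X\to B\times\mathbb A^1$ is proper, Lemma 2.4(b) identifies the terms of (5) with (1). Such classes generate $K(B\times\mathbb A^1)$, by compactification and resolution. This proves uniqueness. ∎

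The fibrewise measure of [Bi] lifts as well.

**Corollary 6.2.** *For every $k$-variety $S$, there is a unique ring homomorphism $\mathcal E(S)\to(K^{\hat\mu}(S),*)$ whose fibre at each scheme point $x$ is $\Phi$ over $k(x)$, with the map to $\mathbb A^1$ forgotten.*

*Proof.* Relations at a generic point spread out. By Noetherian induction, a class in $K^{\hat\mu}(S)$ is therefore determined by its fibres. This gives uniqueness.

For existence, write the fibre of a class at a generic point as a combination of smooth varieties proper over $\mathbb A^1$. Spread these out over an open subset of $S$, together with their finitely many critical values and their log resolutions. Formula (1) gives a class with the required fibres on that subset. Continue by Noetherian induction.

Additivity, multiplicativity and the vanishing on $[Z\times\mathbb A^1,z]$ can be checked on fibres, where they follow from Theorem A, formula (5) and Lemma 2.4(a). ∎
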